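\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\pw}{\mathsf P}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On the Secrecy Capacity of Fading Channels\\ with a Finite Coherence Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study secret communication over an ergodic block-fading channel whose transmitter knows the gain of the legitimate receiver but not that of the eavesdropper. Gopala, Lai and El Gamal found the secrecy capacity in the limit of infinite coherence length. We determine it at every coherence length $T$ up to an error $O(1/T)$ that is uniform in the power constraint, under a moment condition that Rayleigh fading satisfies. The loss due to finite coherence is $K_1/\sqrt T-K_2(\log T)/T+O(1/T)$, with both constants explicit. In particular, under Rayleigh fading the infinite-coherence formula is attained at no finite $T$, even at infinite SNR. For symmetric Rayleigh fading the high-SNR capacity is $\log 2-1/(2\sqrt{\pi T})+O(1/T)$ nats. Finally, we show that an exact formula valid for all fading laws at a fixed $T$ would determine the optimal sphere packing density in dimension $2T$.
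\end{abstract}

\section{Introduction}

Information-theoretic secrecy originates with Shannon \cite{Sh}. Wyner \cite{Wy} showed that channel noise can take the place of a shared key, and Csisz\'ar and K\"orner \cite{CK} expressed the secrecy capacity of a general memoryless channel as an optimization over an auxiliary random variable. For fading channels this optimization is solved when the transmitter has full channel state information (CSI) \cite{GLE,LPS}.

An eavesdropper will not usually report its channel. The main theorem of Gopala, Lai and El Gamal \cite[Theorem 2]{GLE} gives the secrecy capacity $C_\infty$ with main channel CSI only, assuming that the coherence length tends to infinity. Their scheme sends a capacity-achieving codeword inside each coherence interval, so that a strong eavesdropper learns no more than the legitimate receiver. At a finite coherence length $T$, their formula is only an upper bound on the capacity $C_T$. For fast fading ($T=1$), Khisti, Tchamkerten and Wornell \cite{KTW} gave upper and lower bounds, which Rezki, Khisti and Alouini \cite{RKA} extended to imperfect CSI. Li, Yates and Trappe \cite{LYT} found that artificial noise, bursting and discrete constellations can each improve on a plain Gaussian input. The bounds do not meet, and we know of no published converse that quantifies the cost of finite coherence in this model.

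In this paper we find that cost. We first give a single-letter expression that is within $O(1/T)$ of $C_T$, with a converse that covers all encoders, including those that use artificial noise. We then optimize the power allocation and obtain the first three terms of $C_T$. It follows that eavesdropper CSI remains useful at high SNR for every finite $T$, in contrast with the limit studied in \cite{GLE}. We do not obtain an exact formula at fixed $T$. Our last result shows that such a formula would solve the sphere packing problem in $\mathbb R^{2T}$.

The channel dispersion of Polyanskiy, Poor and Verd\'u \cite{PPV} appears in the answer. The problem nevertheless differs from finite-blocklength wiretap coding \cite{YSP}, since our codes span arbitrarily many intervals and their error probability and leakage vanish. It is closer to the finite-length behavior of the minimum mean-square error (MMSE) studied by Dytso et al.\ \cite{Dy}. Our converse combines the I-MMSE identity \cite{GSV} with the form of Stein's method due to Nourdin and Peccati \cite{NP}.

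\section{System Model}

In coherence interval $i$ the source sends $X_i\in\mathbb C^T$. After removing the known phases, the destination and the eavesdropper observe
\[
Y_i=\sqrt{h_M(i)}\,X_i+N_{M,i},\qquad Z_i=\sqrt{h_E(i)}\,X_i+N_{E,i},
\]
where the noise entries are independent $\mathcal{CN}(0,1)$ variables. The two gain sequences are i.i.d.\ and independent of each other. Everyone knows $h_M$, and the eavesdropper also knows $h_E$. Our codes use only the current value of $h_M$, while our converse lets the source know the whole sequence in advance.

A stochastic encoder maps a uniform message $W\in\{1,\dots,\lceil e^{mTR_s}\rceil\}$ to $m$ intervals, subject to $\sum_i\E\|X_i\|^2\le mT\bar P$, where $\bar P>0$. The rate $R_s$ is achievable if the error probability and the leakage rate $I(W;Z^m,h_M^m,h_E^m)/m$ vanish as $m\to\infty$ with $T$ fixed. The secrecy capacity $C_T$ is the supremum of achievable rates. All results also hold if the unnormalized leakage is required to vanish. Logarithms are natural.

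Except in Section \ref{sec:pack}, we assume as in \cite{GLE} that the gains have bounded densities and $\E h_M<\infty$. We also assume $\Pr(h_M>h_E)>0$, since otherwise $C_T=0$. Let $F$ be the distribution function of $h_E$ and $f_M$ the density of $h_M$. Put
\[
G(a,P)=\E\big[\log(1+aP)-\log(1+h_EP)\big]^+=\int_0^a\frac{P\,F(s)}{1+sP}\,ds .
\]
In this notation the capacity of \cite{GLE} is
\[
C_\infty=\max_{\E P(h_M)\le\bar P}\E\,G\big(h_M,P(h_M)\big).
\]

\section{Main Channel CSI with Finite Coherence}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, with $\varphi(\pm\infty)=0$. Define
\[
V(x)=1-\frac1{(1+x)^2},\qquad z(a)=\Phi^{-1}(F(a)),\qquad
\Omega(a,P)=\sqrt{V(aP)}\;\varphi(z(a)),
\]
and
\begin{equation}\label{RT}
R_T=\sup_{\E P\le\bar P}\ \E\left[G(h_M,P)-\frac{\Omega(h_M,P)}{\sqrt T}\right].
\end{equation}
Here $P\ge0$ is a possibly randomized function of $h_M$.

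The error term depends on the regularity of $F$. If $0<F(a)<1$, let $B(a)$ be the least $B\ge1$ such that, for all $t>0$,
\begin{equation}\label{B}
F(ae^{-t})\ge F(a)(1-Bt),\qquad 1-F(ae^{t})\ge(1-F(a))(1-Bt),
\end{equation}
and set
\[
\Lambda(a)=B(a)\big(1+z(a)^2\big)+\E\log(1+a/h_E).
\]
If $F(a)\in\{0,1\}$, set $\Lambda(a)=0$. Since $h_E$ has a bounded density, $\Lambda(a)$ is finite for every $a$. For Rayleigh fading with $\E h_E=\gamma$, we have $B(a)\le\max\{1,2a/\gamma\}$ and $z(a)^2\le2a/\gamma+2\log(1+\gamma/a)$. Hence $\E\Lambda(h_M)<\infty$ when both channels are Rayleigh.

\begin{theorem}\label{t1}
There is an absolute constant $c_0$ such that, for every $T\ge1$ and every $\bar P>0$,
\[
R_T-\frac{3.5}{T}\ \le\ C_T\ \le\ R_T+\frac{c_0\,\E\Lambda(h_M)}{T}.
\]
\end{theorem}

\begin{proof}[Outline]
Appendix A contains the full proof. In an interval with main gain $a$ and power $P$, the source uses a nonuniform constellation whose entropy is about
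\[
T\log(1+aP)+\sqrt{TV(aP)}\;z(a).
\]
An outer wiretap code runs across the intervals. The destination then fails to resolve the constellation point with probability about $F(a)$. This is the probability that the eavesdropper is the weaker receiver, so a further increase in entropy would help both receivers equally.

For the converse, we split the destination's noise into an unfavorable event of probability $F(a)$ and its complement. On the first event we compare the destination with a weaker eavesdropper, and on the second with a stronger one. The error caused by this split is controlled by MMSEs, which are derivatives of the same mutual informations. The resulting differential inequality gives the bound.
\end{proof}

\subsection{Optimal Power Allocation}

The policy $P^*$ that attains $C_\infty$ maximizes $G(a,P)-\lambda P$ for each $a$, where $\lambda>0$ is chosen so that $\E P^*(h_M)=\bar P$ \cite{GLE}. It is positive exactly when $a>a_0$, where
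\[
\int_0^{a_0}F(s)\,ds=\lambda .
\]
Define
\[
K_1=\E\,\Omega\big(h_M,P^*(h_M)\big),\qquad
K_2=\frac{a_0\,f_M(a_0)\,\varphi(z(a_0))^2}{12\,F(a_0)} .
\]

\begin{theorem}\label{t2}
Fix $\bar P$ and the fading laws.
\begin{enumerate}
\item[(a)] Without any moment condition on $\Lambda$,
\[
\lim_{T\to\infty}\sqrt T\,(C_\infty-C_T)=K_1 .
\]
If $K_1>0$, as is the case whenever $h_E$ is unbounded, then $C_T<C_\infty$ for every $T\ge1$.
\item[(b)] If $\E\Lambda(h_M)<\infty$, $F(a_0)<1$, and $f_M$ is Lipschitz near $a_0$, then
\[
C_T=C_\infty-\frac{K_1}{\sqrt T}+K_2\,\frac{\log T}{T}+O\!\left(\frac1T\right).
\]
These conditions hold for Rayleigh fading.
\end{enumerate}
\end{theorem}

\begin{proof}[Outline]
Using $P^*$ in (\ref{RT}) gives the first two terms. Just above the cutoff $a_0$, the penalty $\Omega$ is proportional to $\sqrt P$, so it pays to lower the power there. The gain is of order $1/(T(a-a_0))$ as long as $a-a_0\gg T^{-1/3}$, and its integral is the logarithmic term. Appendix B gives the details.
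\end{proof}

\subsection{Constant Power at High SNR}

Because Theorem \ref{t1} is uniform in $\bar P$, we may let $\bar P\to\infty$ with $T$ fixed.

\begin{theorem}\label{t3}
If $\E\Lambda(h_M)<\infty$, then
\[
\lim_{\bar P\to\infty}C_T=\E\left[\log\frac{h_M}{h_E}\right]^+-\frac{\E\,\varphi(z(h_M))}{\sqrt T}+O\!\left(\frac1T\right).
\]
Constant power suffices to attain this expansion.
\end{theorem}

\begin{proof}
The lower bound follows by taking $P=\bar P$ in (\ref{RT}). For the upper bound, fix $a$ and write $x=aP$, $p=F(a)$, $z=z(a)$ and $B=B(a)$. We may assume $0<p<1$, as otherwise $\varphi(z)=0$. By (\ref{B}),
\[
G(a,\infty)-G(a,P)=\int_0^a\frac{F(s)\,ds}{s(1+sP)}\ge\frac{p}{2B(1+x)} .
\]
Since $1-\sqrt{V(x)}\le1/(1+x)$, it follows that
\[
G(a,P)-\frac{\Omega(a,P)}{\sqrt T}\le G(a,\infty)-\frac{\varphi(z)}{\sqrt T}
+\left[\frac{\varphi(z)}{\sqrt T}-\frac p{2B}\right]^+ .
\]
The last term is at most $2B\varphi(z)^2/(pT)$. This is $O(\Lambda(a)/T)$ by the Mills ratio bound
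\begin{equation}\label{mills}
\varphi(z)\le(1+|z|)\min\{p,1-p\}.
\end{equation}
Average over $a$ and apply Theorem \ref{t1}.
\end{proof}

With full CSI, the capacity does not depend on $T$ and tends to $\E[\log(h_M/h_E)]^+$ at high SNR \cite{GLE,LPS}. Appendix B shows that $C_T\le C_{kT}$ for every integer $k\ge1$. Under Rayleigh fading, Theorem \ref{t3} therefore shows that the lack of eavesdropper CSI has a positive cost at infinite SNR for every finite $T$.

\section{Fixed Coherence Length and Sphere Packing}\label{sec:pack}

One would like to remove the error term from Theorem \ref{t1} altogether. The next result shows what an exact formula for all fading laws must contain. Let $\Delta_n$ be the supremum of the densities of packings of equal balls in $\mathbb R^n$.

\begin{theorem}\label{t4}
Fix $T\ge1$. Let $h_M=1$, and let $h_E=0$ with probability $\epsilon$ and $h_E=2$ otherwise. Put $L=\log(1/\epsilon)$ and $\bar P=L^2$. Then, as $\epsilon\to0$,
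\[
C_T=\epsilon\left[\log(eL)+\frac1T\log\big(T!\,\Delta_{2T}\big)+o(1)\right].
\]
\end{theorem}

\begin{proof}[Outline]
The destination has the advantage only with probability $\epsilon$, so it can afford only about that much confusion. This forces the points it must distinguish to be about $\sqrt{8L}$ noise standard deviations apart. Appendix C extracts such a packing from an arbitrary input.
\end{proof}

In this example $C_\infty=\epsilon\log(1+L^2)$, so $C_T/C_\infty\to1/2$ for every fixed $T$.

\section{Numerical Examples}

If $h_M$ and $h_E$ have the same continuous law, then $F(h_M)$ is uniform and $\E\varphi(z(h_M))=\int\varphi^2=1/(2\sqrt\pi)$. For symmetric Rayleigh fading, Theorem \ref{t3} becomes
\[
\lim_{\bar P\to\infty}C_T=\log2-\frac1{2\sqrt{\pi T}}+O\!\left(\frac1T\right).
\]
The second term is $12.9\%$, $4.1\%$ and $1.3\%$ of the first at $T=10$, $100$ and $1000$.

For Theorem \ref{t4}, the densities $\Delta_2=\pi/\sqrt{12}$, $\Delta_8=\pi^4/384$ and $\Delta_{24}=\pi^{12}/12!$ are known \cite{CS,Vi,CKMRV}. Thus $C_T/\epsilon-\log(eL)$ tends to $\log(\pi/\sqrt{12})$, $\log(\pi/2)$ and $\log\pi$ for $T=1$, $4$ and $12$, respectively.

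\section{Conclusions}

We have found the secrecy capacity with main channel CSI up to $O(1/T)$, uniformly in the power. Finite coherence costs a dispersion term weighted by $\varphi(\Phi^{-1}(F(h_M)))$. Variable-rate constellations with an outer wiretap code attain this rate, and artificial noise can add at most $O(1/T)$. We have not evaluated $c_0$, so for small $T$ our converse shows that $C_T<C_\infty$ but gives no numerical value for the gap. An exact solution for all fading laws at a fixed $T$ is at least as hard as sphere packing in dimension $2T$.

\appendix

\section{Proof of Theorem \ref{t1}}

In this appendix, the constants implied by $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute. We use the following published results. Here $d_W$ is the Wasserstein-1 distance to the standard normal law, which equals the $L^1$ distance between quantile functions.

\begin{itemize}
\item \emph{Wiretap coding} \cite{CK,HES}. Consider a memoryless wiretap channel with finite input alphabet, arbitrary outputs and an additive cost. If the input $X$ meets the cost constraint on average, then every rate below $I(X;Y)-I(X;Z)$ is achievable with vanishing unnormalized leakage.
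\item \emph{I-MMSE} \cite{GSV}. If $Y_s=\sqrt sX+N$ with $N$ a standard real Gaussian vector and $\E\|X\|^2<\infty$, then $\frac{d}{ds}I(X;Y_s)=\frac12\E\|X-\E[X|Y_s]\|^2$.
\item \emph{Mean central limit theorem} \cite{Go}. If $\xi_i$ are i.i.d.\ with mean zero and variance one, then $d_W(n^{-1/2}\sum_{i\le n}\xi_i)\le\E|\xi_1|^3/\sqrt n$.
\item \emph{Stein's method} \cite{NP,CGS}. If $\E[\zeta g(\zeta)]=\E[\tau g'(\zeta)]$ for all Lipschitz $g$, then $d_W(\zeta)\le\|1-\tau\|_2$. For each $t$, the equation $f'(w)-wf(w)=\mathbf 1\{w\le t\}-\Phi(t)$ has a solution with $|f|\le1$ and $|f'|\le1$.
\end{itemize}
We also use Gaussian integration by parts and the Gaussian Poincar\'e inequality $\operatorname{Var}g(N)\le\E\|\nabla g(N)\|^2$.

\subsection{Reduction to one interval}

Put $n=2T$, identify $\mathbb C^T$ with $\mathbb R^n$, and rescale so that the noise is $N\sim\mathcal N(0,I_n)$. An \emph{input} is a pair $(U,X)$, where $U$ takes finitely many values and $X$ has finite power $\pw(X)=\E\|X\|^2/n$. Let
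\[
J(a;U,X)=I(U;\sqrt aX+N)-I(U;\sqrt{h_E}X+N\mid h_E).
\]
The next lemma does not require the gains to have densities.

\begin{lemma}\label{red}
(i) If $\lambda\ge0$ and a measurable $g$ satisfy $J(a;U,X)/T-\lambda\pw(X)\le g(a)$ for all $a$ and all inputs, then $C_T\le\lambda\bar P+\E g(h_M)$.

(ii) There is $\lambda\ge0$ such that
\[
C_T\ge\lambda\bar P+\E\sup_X\big[J(h_M;X,X)/T-\lambda\pw(X)\big],
\]
where $X$ ranges over finitely supported random vectors.
\end{lemma}

\begin{proof}
(i) Let $\tilde Z_i=(Z_i,h_E(i))$ and $Q_i=(h_M^m,Y^{i-1},\tilde Z_{i+1}^m)$. Fano's inequality, the secrecy condition and the Csisz\'ar sum identity \cite{CK} give
\[
mTR_s-o(m)\le I(W;Y^m|h_M^m)-I(W;\tilde Z^m|h_M^m)
=\sum_{i=1}^m\big[I(W;Y_i|Q_i)-I(W;\tilde Z_i|Q_i)\big].
\]
The noises of interval $i$ and the gain $h_E(i)$ are independent of $(W,X_i,Q_i)$. The $i$th term is therefore an average of $J(h_M(i);W,X_i)$ over the conditional laws given $Q_i$. Apply the hypothesis and the power constraint.

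(ii) The capacity is finite and nondecreasing in $\bar P$, and it is concave by time sharing. Let $\lambda\ge0$ be a supergradient at $\bar P$. Enumerate the finite constellations with rational points and probabilities as $X^{(1)}=0,X^{(2)},\dots$. By continuity they give the same supremum.

Take independent copies of $X^{(1)},\dots,X^{(k)}$ as one input letter. In state $a$, transmit the component that maximizes $J/T-\lambda\pw$. Treating the known gains as outputs gives a memoryless wiretap channel with a finite input alphabet. The coding theorem and the supergradient inequality yield
\[
C_T-\lambda\bar P\ge\E\max_{j\le k}\big[J(h_M;X^{(j)},X^{(j)})/T-\lambda\pw(X^{(j)})\big].
\]
Let $k\to\infty$ and use monotone convergence.
\end{proof}

Now fix $a>0$. Replace $X$ by $\sqrt aX$ and $h_E$ by $H=h_E/a$, so that the main gain is $1$. For the rest of this appendix, $F$ is the distribution function of $H$, and we drop $a$ from $G,z,B,\Lambda$ and $J$. Put
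\[
p=F(1),\qquad \psi(x)=TG(x)-\sqrt{TV(x)}\,\varphi(z).
\]
Let $Y_s=\sqrt sX+N_s$ and $N=N_1$. For a given $x>0$, let $p_G$ denote output densities under the input $\mathcal N(0,xI_n)$, and put $j^G_s=\log[p(Y_s|X)/p_G(Y_s)]$. Direct calculation gives
\begin{equation}\label{jG}
j^G_1=T\log(1+x)+\frac{\|X\|^2-nx}{2(1+x)}+\xi,\qquad
\xi=\frac{2\ip XN-x(\|N\|^2-n)}{2(1+x)} .
\end{equation}

\subsection{Achievability}

We construct a random constellation with mean power $x$ and mean value of $J$ at least $\psi(x)-3.5$. Its probabilities are chosen to cancel the middle term of (\ref{jG}). The Gaussian weights resemble lattice Gaussian shaping \cite{LB}, and the use of Jensen's inequality follows \cite{YAG}.

Let $\pi=\mathcal N(0,xI_n)$, $\pi'=\mathcal N(0,x(1+x)I_n)$, $w=d\pi/d\pi'$ and $D=D(\pi\|\pi')$. Then
\begin{equation}\label{w}
\log w(X)=D-\frac{\|X\|^2-nx}{2(1+x)} .
\end{equation}
Put $\sigma^2=TV(x)$. For real $t$, let $R=T\log(1+x)+\sigma t$ and $M=\lceil e^{D+R}\rceil$.

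Draw $U$ uniformly from $\{1,\dots,M\}$. Draw $X=X_U$ from $\pi$, and draw the other $M-1$ points independently from $\pi'$. Given the list $\cC=(X_1,\dots,X_M)$, the index $U$ has probabilities proportional to $w(X_i)$. This is our constellation. Its mean power is $x$ because $X\sim\pi$.

Comparing the law of $\cC$ given $U$ with $(\pi')^{\otimes M}$ gives $I(U;\cC)\le D$. Hence $H(U|\cC)\ge R$. Next, Jensen's inequality over the points other than $X_U$ gives
\begin{align*}
H(U|\cC,Y_1)&=\E\log\frac{\sum_iw(X_i)\,p(Y_1|X_i)}{w(X)\,p(Y_1|X)}
\le\E\log\left(1+\frac{(M-1)e^{-j_1^G}}{w(X)}\right)\\
&\le\log2+\E(\sigma t-\xi)^+,
\end{align*}
where the last step uses (\ref{jG}) and (\ref{w}).

The information $I(U;Y_s|\cC)$ is at most $T\log(1+sx)$, since $X$ is Gaussian. It is also at most $H(U|\cC)$. Use the first bound when $H\le1$ and the second when $H>1$. Then
\begin{align*}
\E_{\cC}J&\ge p\,H(U|\cC)-H(U|\cC,Y_1)-T\,\E[\log(1+Hx);H\le1]\\
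&\ge TG(x)+p\sigma t-\E(\sigma t-\xi)^+-\log2 .
\end{align*}

The variable $\xi$ has variance $\sigma^2$ and is a sum of $n$ i.i.d.\ centered Gaussian quadratic forms. Each has kurtosis at most $15$, and hence standardized third absolute moment at most $\sqrt{15}$. Thus $\sigma\,d_W(\xi/\sigma)\le\sqrt{15/2}$, and
\[
\E_{\cC}J\ge TG(x)+\sigma\big[pt-t\Phi(t)-\varphi(t)\big]-\log2-\sqrt{15/2}.
\]
The two constants sum to less than $3.5$. Take $t=z$, or let $t\to\pm\infty$ if $z$ is infinite.

In the original scaling, the supremum in Lemma \ref{red}(ii) is therefore at least $G(a,P)-\Omega(a,P)/\sqrt T-\lambda P-3.5/T$ for every $P\ge0$. Averaging over any feasible policy proves $C_T\ge R_T-3.5/T$.

\subsection{Converse}

Fix an input with power $x>0$. Couple the noises as a normalized Brownian motion, so that $\E N_sN_t^{\mathsf T}=\sqrt{s/t}\,I_n$ for $s\le t$. Then $Y_s$ is a physically degraded version of $Y_t$. At a given $s$, write
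\[
\hat X=\E[X|Y_s],\quad \hat X_U=\E[X|Y_s,U],\quad
\kappa=\frac{\sqrt s\,x}{1+sx},\quad r_s=X-\kappa Y_s=\frac{X-\sqrt s\,xN_s}{1+sx}.
\]
Let $\cE(s)$, $\cE_U(s)$ and $\cE_G(s)=nx/(1+sx)$ be the mean-square errors of $\hat X$, $\hat X_U$ and $\kappa Y_s$. They satisfy $\cE_U\le\cE\le\cE_G$. Put
\[
\mu=\cE-\cE_U\ge0,\qquad \nu=\cE_G-\cE+\cE_U\ge\cE_U .
\]
By I-MMSE, $I(U;Y_s)=\frac12\int_0^s\mu$. Averaging over $H$ gives
\begin{equation}\label{def}
TG(x)-J=\frac12\int_0^1F(s)\nu(s)\,ds+\frac12\int_1^\infty(1-F(s))\mu(s)\,ds\ \ge0 .
\end{equation}
The inequality $J\le TG(x)$ is the converse of \cite{GLE}, and it suffices when $p\in\{0,1\}$. From now on let $0<p<1$. We first treat inputs whose energy is localized.

\begin{lemma}\label{loc}
Suppose that, almost surely,
\begin{equation}\label{shell}
nx/4\le\|X\|^2\le4nx,\qquad \big|\|X\|^2-nx\big|\le3\sqrt{n(1+x)} .
\end{equation}
Then $J\le\E\,\psi(\|X\|^2/n)+O\big(B(1+|z|)\big)$.
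\end{lemma}

\begin{proof}
Since $X$ is bounded, all functions below have polynomial growth in the noise. This justifies the integrations by parts.

\medskip\noindent\emph{Step 1: a test on the noise.}
Put $v^2=nx/(1+x)$ and
\[
\sigma_X^2=\operatorname{Var}(\xi|X)=\frac{\|X\|^2+nx^2/2}{(1+x)^2}\asymp v^2,\qquad
\zeta=\frac\xi{\sigma_X},\qquad u=\frac{X-xN/2}{(1+x)\sigma_X}.
\]
Let $\delta(g)=\ip gN-\dv_Ng$ be the Gaussian adjoint of $\nabla_N$. Then $\delta(u)=\zeta$ and $\nabla_N\zeta=r_1/\sigma_X$. Thus, given $X$, Stein's identity holds for $\zeta$ with
\[
\tau=\ip u{\nabla_N\zeta}=1+\frac{x^2(\|N\|^2-n)-3x\ip XN}{2(1+x)^2\sigma_X^2}.
\]
By (\ref{shell}),
\begin{equation}\label{tau}
\E[(1-\tau)^2|X]\lesssim v^{-2}.
\end{equation}
Let $t_X$ be the conditional $p$-quantile of $\zeta$, and put $\theta=\mathbf 1\{\zeta\le t_X\}$. Then $\E[\theta|U,X]=p$. Moreover, $\E[\theta\zeta|X]$ is the integral of the conditional quantile function over $(0,p)$. By (\ref{tau}) it equals $-\varphi(z)+O(1/v)$. Hence
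\begin{equation}\label{test}
\E[\theta j_1^G]=p\,\E j_1^G-\varphi(z)\E\sigma_X+O(1).
\end{equation}

\medskip\noindent\emph{Step 2: comparison with two eavesdroppers.}
Let
\[
j_s=\log\frac{p(Y_s|U)}{p(Y_s)},\qquad d_s=j_s^G-j_s,
\]
so that $\E j_s=\frac12\int_0^s\mu$ and $\E d_s=\frac12\int_0^s\nu$. Take $e^{-1}\le b<1<c\le e$. Degradedness gives
\[
j_c-j_1=\log\frac{p(Y_c|Y_1,U)}{p(Y_c|Y_1)},\qquad
d_1-d_b=\log\frac{p(Y_1|Y_b,X)}{p(Y_1|Y_b,U)}+\log\frac{p(Y_1|Y_b)}{p_G(Y_1|Y_b)} .
\]
Each of these three logarithms, say $\ell$, satisfies $\E e^{-\ell}\le1$, so its negative part has mean at most $1$. Consequently
\[
\E j_1\le\E[\theta(j_1^G-d_b)]+\E[(1-\theta)j_c]+3 .
\]
Write $\Gamma(g)=\E\operatorname{Cov}(\theta,g\mid U,X)$. Inserting (\ref{test}) and rearranging, we obtain
\begin{equation}\label{three}
\frac p2\int_b^1\nu+\frac{1-p}2\int_1^c\mu\ \ge\ \varphi(z)\E\sigma_X+\Gamma(d_b)+\Gamma(j_c)-O(1).
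\end{equation}

\medskip\noindent\emph{Step 3: the covariances.}
We show that
\begin{equation}\label{cov}
|\Gamma(d_b)|+|\Gamma(j_c)|\lesssim1+\frac{\nu(b)+\mu(c)}v .
\end{equation}
Fix $s\in[e^{-1},e]$, and let $\rho=\sqrt{\min\{s,1/s\}}$ be the correlation of $N_s$ and $N$. Put
\[
A_1=X-\hat X,\qquad A_2=X-\hat X_U,\qquad A_3=\hat X-\kappa Y_s .
\]
Their mean squared norms are $\cE$, $\cE_U$ and $\cE_G-\cE$, all of which are $O(v^2)$. Unmarked gradients and divergences are taken in $N_s$ with $(U,X)$ fixed. Since $\nabla\log p(Y_s)=\sqrt s\hat X-Y_s$, and similarly given $U$,
\[
\nabla j_s=\sqrt s(A_1-A_2),\qquad \nabla d_s=\sqrt s(A_2+A_3).
\]

Let $f$ solve Stein's equation at $t_X$. Then
\[
\theta-\Phi(t_X)=f'(\zeta)(1-\tau)-\delta\big(f(\zeta)u\big).
\]
Let $g$ be $j_s$ or $d_s$. The Poincar\'e inequality gives $\E\operatorname{Var}(g|U,X)\lesssim v^2$. By (\ref{tau}), the first term on the right thus contributes $O(1)$ to $\Gamma(g)$. Integrating the second term by parts, with $h=f(\zeta)/\sigma_X$, gives
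\[
\Gamma(g)=-\frac\rho{1+x}\E\big[h\ip{X-xN/2}{\nabla g}\big]+O(1).
\]
We claim that, for each $A\in\{A_1,A_2,A_3\}$,
\begin{align}
\E[h\ip XA]&=\E[h\|A\|^2]+O(\sqrt{1+x}),\label{XA}\\
x\,\big|\E[h\ip NA]\big|&\lesssim(1+x)\big(1+\E\|A\|^2/v\big).\label{NA}
\end{align}
As $|h|\lesssim1/v$, these imply
\[
|\Gamma(d_b)|\lesssim1+\nu(b)/v,\qquad |\Gamma(j_c)|\lesssim1+\big(\mu(c)+2\cE_U(c)\big)/v .
\]
Since $\cE_U(c)\le\cE_U(b)\le\nu(b)$, this proves (\ref{cov}).

It remains to prove the claim. We have $\|\nabla_Nh\|\le\|r_1\|/\sigma_X^2$, which has $L^2$ norm $O(1/v)$. Integration by parts and Cauchy--Schwarz give
\begin{equation}\label{ibp}
\E[h\ip{N_s}A]=\E[h\dv A]+O(1),\qquad \E[h\ip NA]=\rho\,\E[h\dv A]+O(1).
\end{equation}

First take $A=A_1$, and let $\chi=\operatorname{tr}\operatorname{Cov}(X|Y_s)$. Then $\dv A=-\sqrt s\chi$ and $\E\chi=\E\|A\|^2$, so (\ref{NA}) follows from (\ref{ibp}). For (\ref{XA}), put $\omega=\ip X{N_s}=\ip X{Y_s}-\sqrt s\|X\|^2$. Expanding its conditional expectation gives
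\[
\omega-\E[\omega|Y_s]=\ip A{N_s}-\sqrt s\ip AX+\sqrt s\big(\|A\|^2+\chi\big).
\]
The left side has $L^2$ norm at most $\sqrt{nx}=v\sqrt{1+x}$. Multiply by $h$ and take expectations. The terms in $\chi$ cancel by (\ref{ibp}), leaving (\ref{XA}). The same argument, conditioning on $(Y_s,U)$, applies to $A_2$.

For $A_3$ we use the expansions
\begin{align*}
(1+sx)^2\|r_s\|^2&=\|X\|^2-2\sqrt s\,x\ip X{N_s}+sx^2\|N_s\|^2,\\
(1+sx)\ip{Y_s}{r_s}&=\sqrt s\|X\|^2+(1-sx)\ip X{N_s}-\sqrt s\,x\|N_s\|^2 .
\end{align*}
Together with (\ref{shell}), they give
\begin{equation}\label{fl}
\E\big|\|r_s\|^2-\cE_G\big|\lesssim\sqrt n,\qquad \E|\ip{Y_s}{r_s}|\lesssim\sqrt{n(1+x)} .
\end{equation}
Now $\dv A_3=\sqrt s(\chi-\cE_G)$ and $\chi=\E[\|r_s\|^2|Y_s]-\|A_3\|^2$. Hence $\E|\dv A_3|\lesssim\E\|A_3\|^2+\sqrt n$. Since $x\sqrt n/v\le1+x$, (\ref{ibp}) gives (\ref{NA}).

Finally, write
\[
\ip X{A_3}=\|A_3\|^2+\big(\ip X{A_1}-\|A_1\|^2\big)+\kappa\ip{Y_s}{A_3-A_1}.
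\]
After multiplication by $h$, the middle term has expectation $O(\sqrt{1+x})$, by (\ref{XA}) for $A_1$. Also $A_3-A_1=2\E[r_s|Y_s]-r_s$. By (\ref{fl}), the last term therefore contributes $O(\kappa\sqrt{n(1+x)}/v)=O(\sqrt x)$. This proves (\ref{XA}) for $A_3$, and hence the claim.

\medskip\noindent\emph{Step 4: a differential inequality.}
For $0\le t\le1$, take $b=e^{-t/B}$ and $c=e^{t/B}$, and let $y(t)$ be the left side of (\ref{three}). With $q=\min\{p,1-p\}$,
\[
y(0)=0,\qquad y'(t)=\frac{pb\,\nu(b)+(1-p)c\,\mu(c)}{2B}\ge\frac q{2eB}\big(\nu(b)+\mu(c)\big).
\]
By (\ref{three}) and (\ref{cov}), there is an absolute constant $c_1>0$ such that
\[
y+\alpha y'\ge S,\qquad\text{where}\quad \alpha=\frac{c_1B}{qv},\quad S=\varphi(z)\E\sigma_X-c_1 .
\]
Hence $y(t)\ge S(1-e^{-t/\alpha})$. On the other hand, Fubini's theorem, (\ref{B}) and (\ref{def}) give $TG(x)-J\ge\int_0^1y(t)\,dt$. Using $\E\sigma_X\lesssim v$ and (\ref{mills}), we conclude that
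\[
TG(x)-J\ge S-\alpha S^+\ge\varphi(z)\E\sigma_X-O\big(B(1+|z|)\big).
\]

It remains to replace $x$ by $x'=\|X\|^2/n$. By (\ref{shell}), $x'\asymp x$ and $|x'-x|\lesssim\sqrt{(1+x)/n}$. Since $|G''(w)|\le(1+w)^{-2}$ and $\E x'=x$, we get $TG(x)=T\,\E G(x')+O(1)$.

Next, the function $w\mapsto n(x'+w^2/2)/(1+w)^2$ equals $\sigma_X^2$ at $x$ and $TV(x')$ at $x'$. Its derivative is $n(w-2x')/(1+w)^3$. The two values therefore differ by $O(v)$, so $\sigma_X=\sqrt{TV(x')}+O(1)$. The lemma follows.
\end{proof}

We now remove the localization.

\begin{lemma}\label{gen}
For every input there is a random variable $P\ge0$ with $\E P=\pw(X)$ and $J\le\E\psi(P)+O(\Lambda)$.
\end{lemma}

\begin{proof}
Let $k=\lfloor\sqrt{n+\|X\|^2}-\sqrt n\rfloor$. Let $l=\lfloor\log_2(1+\|X\|^2)\rfloor$ if $k=0$, and $l=0$ otherwise. Put $K=(k,l)$.

Given any value of $K$ other than $(0,0)$, condition (\ref{shell}) holds with $x$ equal to the conditional power. Given $K=(0,0)$, we have $\|X\|^2<1$. In that case $J\le1/2$ by (\ref{def}) and $\psi(\|X\|^2/n)\ge-1$, so the conclusion of Lemma \ref{loc} still holds. By the chain rule,
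\begin{align*}
I(U;Y_1)-I(U;Y_s)&=I(U;Y_1|K)-I(U;Y_s|K)+I(U;K|Y_s)-I(U;K|Y_1)\\
&\le I(U;Y_1|K)-I(U;Y_s|K)+H(k|Y_s)+H(l).
\end{align*}

To bound $H(k|Y_s)$, estimate $\|X\|^2$ by $(\|Y_s\|^2-n)^+/s$, and let $\hat k$ be the corresponding value of $k$. Since $\operatorname{Var}(\|Y_s\|^2|X)=2n+4s\|X\|^2$,
\[
\E|k-\hat k|\le1+\E\frac{\sqrt{2n+4s\|X\|^2}}{s\sqrt{n+\|X\|^2}}\lesssim1+\frac1s .
\]
Comparison with a two-sided geometric law gives $H(k|Y_s)\le\log(1+1/s)+O(1)$. Comparison with the law $2^{-l-1}$ gives $H(l)\le(1+\E l)\log2$. Averaging over $s=H$ and writing $x'=\|X\|^2/n$, we get
\begin{equation}\label{genie}
J\le\E\big[\psi(x')+\mathbf 1\{k=0\}\log(1+2Tx')\big]+O(\Lambda).
\end{equation}

We finish by absorbing the logarithm. If $k=0$, then $Tx'\le2\sqrt T$. When $T^{1/12}<20/\varphi(z)$, the logarithm is $O(1+z^2)$, and we take $P=x'$.

Otherwise put $x_1=T^{-1/3}$, so that $x'\le x_1\le1$ on $\{k=0\}$. We have
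\[
G'(0)\le1,\qquad G(x')\le x'G'(0),\qquad G(x_1)\ge\frac{x_1G'(0)}{1+x_1},
\]
and $3w/4\le V(w)\le2w$ for $w\le1$. Therefore, on $\{k=0\}$,
\[
\psi(x')-\frac{x'}{x_1}\psi(x_1)\le3T^{-1/3}\,Tx'-\varphi(z)\sqrt{3Tx'/4}\le-\frac{\varphi(z)}2\sqrt{Tx'} .
\]
The last step uses $3T^{-1/3}\sqrt{Tx'}\le5T^{-1/12}\le\varphi(z)/4$. Moreover,
\[
\sup_{w\ge0}\big[\log(1+2w)-\varphi(z)\sqrt w/2\big]\le2\log(1/\varphi(z))+O(1)=O(1+z^2).
\]
On $\{k=0\}$, let $P=x_1$ with probability $x'/x_1$ and $P=0$ otherwise. Elsewhere let $P=x'$. This preserves the mean, and (\ref{genie}) gives the lemma.
\end{proof}

Return to the original scaling. The function $R_T$ is concave in $\bar P$, because policies may be randomized. Let $\lambda\ge0$ be a supergradient. The argument of Lemma \ref{red}(ii), with rational powers in place of constellations, gives
\[
R_T\ge\lambda\bar P+\E\sup_{P\ge0}\big[G(h_M,P)-\Omega(h_M,P)/\sqrt T-\lambda P\big].
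\]
Lemma \ref{gen} and Lemma \ref{red}(i) now give $C_T\le R_T+c_0\E\Lambda(h_M)/T$. \qed

\section{Proof of Theorem \ref{t2}}

Here $\lambda$ is the multiplier of $P^*$. Write $P^*=P^*(a)$ and $\Omega^*=\Omega(a,P^*)$. The gain from lowering the power by $\delta\le P^*$ is
\[
Q(a,\delta)=\frac{\Omega^*-\Omega(a,P^*-\delta)}{\sqrt T}-\big[G(a,P^*)-G(a,P^*-\delta)-\lambda\delta\big].
\]
Let $S(a)=\sup_\delta Q(a,\delta)$. For any measurable $\delta(\cdot)\le P^*(\cdot)$ with $\E\delta(h_M)=0$,
\begin{equation}\label{sand}
\E Q(h_M,\delta(h_M))\le R_T-C_\infty+K_1/\sqrt T\le\E S(h_M).
\end{equation}

The function $\Omega$ is nondecreasing and concave in $P$ and vanishes at $P=0$. Thus $Q\le0$ for $\delta<0$, and $S(a)=0$ for $a\le a_0$. For $a>a_0$, the equation
\begin{equation}\label{kkt}
\int_0^a\frac{F(s)\,ds}{(1+sP^*)^2}=\lambda
\end{equation}
shows that $P^*$ increases with $a$ and is at most $1/\lambda$. For $a>a_0$ and $P\le1/\lambda$, we have $-\partial_P^2G\ge\beta_0$, where $\beta_0=2\int_0^{a_0}sF(s)(1+s/\lambda)^{-3}ds>0$. Hence, for $0\le\delta\le P^*$,
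\begin{equation}\label{Sb}
Q(a,\delta)\le\frac{\Omega^*\delta}{P^*\sqrt T}-\frac{\beta_0\delta^2}2,\qquad
S(a)\le\min\left\{\frac{\Omega^*}{\sqrt T},\ \frac{(\Omega^*)^2}{2\beta_0(P^*)^2T}\right\}.
\end{equation}

\medskip\noindent\emph{Part (a).}
Taking $\delta=0$ in (\ref{sand}) gives $C_T\ge C_\infty-K_1/\sqrt T-3.5/T$. For the other direction, (\ref{def}) and Lemma \ref{gen} allow us to apply Lemma \ref{red}(i) with
\[
g(a)=G(a,P^*)-\lambda P^*-\big[\Omega^*/\sqrt T-S(a)-c_0\Lambda(a)/T\big]^+ .
\]
For each $a$, we have $S(a)=O(1/T)$ and $\Lambda(a)<\infty$. Fatou's lemma gives $\liminf\sqrt T(C_\infty-C_T)\ge K_1$.

On the channel with coherence length $kT$, one can run $k$ independent codes for coherence length $T$ side by side. Their leakages add, since they are conditionally independent given the gains. Thus $C_T\le C_{kT}$. If $K_1>0$, then $C_{kT}<C_\infty$ for large $k$, and so $C_T<C_\infty$.

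\medskip\noindent\emph{Part (b).}
Constants may now depend on $\bar P$ and the fading laws. By Theorem \ref{t1}, it suffices to expand $R_T$. Put $u=a-a_0$, $\varphi_0=\varphi(z(a_0))$ and $\beta=2\int_0^{a_0}sF(s)\,ds$. Since $F$ is Lipschitz, (\ref{kkt}) gives
\[
P^*=\frac{F(a_0)}\beta\,u\,(1+O(u))\qquad(u\downarrow0).
\]
In particular $\Omega^*=O(\sqrt u)$. Fix a small $u_1>0$ with $\Pr(h_M>a_0+u_1)>0$, and a large constant $A$.

By (\ref{Sb}), the ranges $u\le AT^{-1/3}$ and $u>u_1$ each contribute $O(1/T)$ to $\E S(h_M)$. In the remaining range put $\eta=u^{-3/2}T^{-1/2}\le A^{-3/2}$. By (\ref{Sb}), only $0\le\delta=O((uT)^{-1/2})$ can make $Q$ positive. Such $\delta$ satisfy $\delta/P^*=O(\eta)$, and Taylor expansion gives
\[
Q(a,\delta)=\varphi_0\sqrt{\frac{a_0}{2P^*T}}\;\delta\,\big(1+O(u+\eta)\big)-\frac{\beta\delta^2}2\big(1+O(u)\big).
\]
Let $\delta_0(a)=\beta^{-1}\varphi_0\sqrt{a_0/(2P^*T)}$. Then both $S(a)$ and $Q(a,\delta_0(a))$ equal
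\[
\frac{a_0\varphi_0^2}{4F(a_0)\,uT}\big(1+O(u+\eta)\big).
\]
Integrate against $f_M(a)=f_M(a_0)+O(u)$ over $AT^{-1/3}<u\le u_1$. The result is $K_2(\log T)/T+O(1/T)$. By (\ref{sand}), this proves the upper bound.

For the lower bound, use $\delta_0$ in this range and $\delta=0$ below it. The average power saved is $O(T^{-1/2})$. Spend it as a constant increment on $\{u>u_1\}$, so that $\E\delta(h_M)=0$. On that set $P^*$ is bounded below. Since $\partial_P\Omega\le1/P$ and $|\partial_P^2G|\le1/P^2$, we have $Q=O(1/T)$ there. The left inequality in (\ref{sand}) completes the proof. \qed

\section{Proof of Theorem \ref{t4}}

We use the real notation of Appendix A, with $I_s=I(U;Y_s)$. Then
\[
J=\epsilon I_1-(1-\epsilon)(I_2-I_1).
\]
Fix $0<\eta<1$. Constants may depend on $T$ and $\eta$, and all estimates are uniform over inputs. We use two standard facts about packings \cite{CS}. Periodic packings approach the density $\Delta_n$. Also, a packing of balls of radius $r$ has at most $(1+o(1))T!\,\Delta_n/(\pi r^2)^T$ centers per unit volume in a cube whose side divided by $r$ tends to infinity.

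\medskip\noindent\emph{Achievability.}
Take a periodic packing of density at least $(1-\eta)\Delta_n$, scaled to radius $r=\sqrt{2(1+\eta)L}$. Give each center $x$ with $\|x\|\le L^2$ a probability proportional to $\exp(-\|x\|^2/(2(1-\eta)\bar P))$, and put $U=X$. Since $r=o(\sqrt{\bar P})$, Riemann sums show that $\pw(X)\le\bar P$ for small $\epsilon$, and that
\[
H(X)\ge T\log\frac{e(1-\eta)L}{1+\eta}+\log\big((1-\eta)T!\,\Delta_n\big)-o(1).
\]
Nearest-point decoding from $Y_1$ fails with probability at most $\Pr(\|N\|\ge r)=\epsilon^{1+\eta-o(1)}$. There are $L^{O(1)}$ points, so Fano's inequality gives $H(X|Y_1)=o(\epsilon)$. Since $J\ge\epsilon H(X)-H(X|Y_1)$, the lower bound follows from Lemma \ref{red}(ii) on letting $\eta\to0$.

\medskip\noindent\emph{Converse.}
By Lemma \ref{red}(i), it suffices to prove for every input that
\begin{equation}\label{goal}
\frac J\epsilon\le(1+\eta)^2\,T\,\frac{\pw(X)}{\bar P}+T\log\frac L{1-\eta}+\log(T!\,\Delta_n)+o(1),
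\end{equation}
and then let $\eta\to0$. For small $\epsilon$ this is clear if $J\le0$. It is also clear if $\pw(X)>L^3$, because $J\le\epsilon T\log(1+\pw(X))$.

In the remaining case, $I_2-I_1=O(\epsilon\log L)$. Hence there is $s\in[1,1+\eta]$ with $\mu(s)=O(\epsilon\log L)$. Write $Y=Y_s$ and let $p$ be its density, so that $p\le1$. Since $J\le\epsilon I(U;Y)$, we need to bound $I(U;Y)$.

Consider the vector $g(y)=\big(\sqrt{\Pr(U=u|Y=y)}\big)_u$. The identity $\nabla j_s=\sqrt s(\hat X_U-\hat X)$ gives
\begin{equation}\label{dir}
\int p\,\|\nabla g\|^2=s\mu(s)/4=O(\epsilon\log L).
\end{equation}

Partition $\mathbb R^n$ into unit cubes. Call a cube \emph{heavy} if it meets the ball of radius $L^3$ about the origin and contains $\sqrt sX$ with probability at least $L^{-3n-3}$. There are $O(L^{3n})$ cubes meeting that ball. With Markov's inequality, this shows that $\sqrt sX$ lies in a heavy cube with probability $1-O(L^{-3})$.

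Put $r=\sqrt{2(1-\eta)L}$, and join two centers of heavy cubes when their distance is at most $2r$. Represent each connected component by a center of least norm. If $Y$ is within distance $r$ of a heavy center, let $K$ be the representative of that center's component. This is well defined, because centers in different components are more than $2r$ apart. Otherwise let $K=*$. Then $\Pr(K=*)=O(L^{-3})$, and since $K$ is a function of $Y$,
\begin{equation}\label{split}
I(U;Y)\le H(K)+I(U;Y|K).
\end{equation}

We first show that the second term vanishes. On the ball of radius $r+1$ about a heavy center,
\[
p\ge L^{-3n-3}(2\pi)^{-T}e^{-(r+1+\sqrt n)^2/2}=\epsilon^{1-\eta+o(1)}.
\]
By (\ref{dir}) and the Poincar\'e inequality for a Euclidean ball, $g$ differs from its mean on that ball by at most $\epsilon^{\eta/2-o(1)}$ in Lebesgue $L^2$ norm. The balls about adjacent centers share a unit ball, so their means differ by at most $\epsilon^{\eta/2-o(1)}$.

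Any two centers in a component are linked by a path of length $L^{O(1)}$. Hence each component has a vector $g_K$ such that
\[
\E\big[\|g(Y)-g_K\|;K\ne*\big]\le\epsilon^{\eta/2-o(1)}.
\]
The total variation distance between the posteriors at $y$ and $y'$ is at most $\|g(y)-g(y')\|$. Averaging over $y'$ given $K$ shows that the mean total variation distance between $P_{U|Y}$ and $P_{U|K}$ is $O(L^{-3})$. With $\imath=\log[P(U|Y)/P(U|K)]$, this says
\[
\E(1-e^{-\imath})^+=O(L^{-3}).
\]
Since $t\le(1+t)(1-e^{-t})$ for $t\ge0$, Cauchy--Schwarz gives
\[
I(U;Y|K)\le\E\,\imath^+\le O(L^{-3/2})\,\|1+\imath^+\|_2 .
\]
To bound the norm, let $q$ be the density proportional to $(1+\|y\|)^{-n-1}$. Since $p(y|u)\le1$,
\[
\imath\le\log\frac1{q(Y)}+\log\frac{q(Y)}{p(Y)}+\log\frac{P(U)}{P(U|K)} .
\]
The first term has $L^2$ norm $O(\log L)$. The other two ratios have mean at most $1$, so the positive parts of their logarithms have exponential tails. Thus $\|\imath^+\|_2=O(\log L)$, and $I(U;Y|K)=o(1)$.

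It remains to bound $H(K)$. Give the symbol $*$ weight $1$ and each representative $k$ weight $e^{-\|k\|^2/(2\bar P)}$. Gibbs' inequality gives
\[
H(K)\le\frac{\E[\|K\|^2;K\ne*]}{2\bar P}+\log\Big(1+\sum_ke^{-\|k\|^2/(2\bar P)}\Big).
\]
Because $\|K\|\le\|Y\|+r$, the first term is at most $(1+\eta)^2T\pw(X)/\bar P+o(1)$.

The representatives are the centers of a packing of radius $r$. Count them in cubes of side $L^{3/4}$, which is large compared with $r$ and small compared with $\sqrt{\bar P}$. This gives
\[
\sum_ke^{-\|k\|^2/(2\bar P)}\le(1+o(1))\,\frac{T!\,\Delta_n}{(\pi r^2)^T}\,(2\pi\bar P)^T
=(1+o(1))\,T!\,\Delta_n\left(\frac L{1-\eta}\right)^T .
\]
Substituting in (\ref{split}) proves (\ref{goal}). \qed

\end{document}
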